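\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakG}{\mathfrak{G}}
\newcommand{\Psh}[1]{\widehat{#1}}
\newcommand{\Shv}{\mathrm{Sh}}
\newcommand{\Dec}{\mathrm{Dec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The bases over which pre-cohesive toposes are molecular}
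\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Grothendieck toposes $\calS$ such that every pre-cohesive geometric morphism with codomain $\calS$ is molecular (locally connected). The characterization is a condition on epimorphisms and subobjects in $\calS$, and we evaluate it in the main families of examples. The Gaeta topos of an extensive category with finite products has the property if and only if every object of that category is decidable. A Zariski, \'etale or fppf topos has it if and only if the schemes in its site are unramified. For presheaves on a category with finite hom-sets, the property is equivalent to a combinatorial condition on split monomorphisms. It holds for reflexive globular sets and fails for simplicial and cubical sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric morphism ${p:\calE\to\calS}$ is {\em molecular}, or {\em locally connected}, if $p^*$ has a left adjoint $p_!$ and the canonical map
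\[ p_!(X\times_{p^*B}p^*A)\longrightarrow p_!X\times_B A \]
is invertible for all ${X\to p^*B}$ and ${A\to B}$; see \cite{BarrPare80} and \cite[C3.3]{elephant}. It is {\em pre-cohesive} if it is local, hyperconnected and essential, and $p_!$ preserves finite products \cite{Lawvere07,LawvereMenni2015}. In that case there is a string ${p_!\dashv p^*\dashv p_*\dashv p^!}$, the objects of $\calE$ are thought of as spaces, and $p_*X$ and $p_!X$ are the objects of points and of pieces of $X$. Molecularity then says that pieces are computed correctly in families. It is exactly what is needed for the slices of $p$ to be pre-cohesive too \cite[Corollary~10.4]{LawvereMenni2015}.

Lawvere and Menni asked whether molecularity follows from the axioms. Morphisms that satisfy most of the axioms and are not molecular appear in \cite{HemelaerRogers2021,GarnerStreicher2021}, but none of them is pre-cohesive. On the positive side, Menni proved that pre-cohesive morphisms with Boolean codomain are molecular \cite[Corollary~4.2]{Menni2024}. Hemelaer found further codomains of this kind, among them the toposes of sheaves on Jacobson spaces and of presheaves on commutative monoids \cite{Hemelaer2022}. At the end of \cite{Menni2024} it is asked which toposes have this property, and it is suggested that perhaps all do. Imitating Hemelaer's terminology, we say that a topos $\calS$ is {\em PILC} (`pre-cohesive implies locally connected') if every pre-cohesive geometric morphism with codomain $\calS$ is molecular.

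The purpose of this paper is to determine the PILC Grothendieck toposes. Theorem~\ref{ThmMain} states that $\calS$ is PILC if and only if it contains no {\em obstruction}, a certain kind of class of epimorphisms equipped with subobjects. The condition mentions no topos other than $\calS$. It does quantify over classes, so a good part of the paper is devoted to turning it into conditions that can be read off from a site.

For the sites of geometry the outcome is a converse to the results in \cite{Menni2024}, where decidability is used as a sufficient condition for molecularity. If $\calC$ is a small extensive category with finite products, then its Gaeta topos is PILC if and only if every object of $\calC$ is decidable (Theorem~\ref{ThmGaeta}). A topos of sheaves on a category of schemes is PILC if and only if those schemes are unramified (Theorem~\ref{ThmSchemes}). So, in these families, the PILC toposes are precisely the locally decidable ones, which are the bases proposed in \cite{Lawvere91}. In particular, the question of Lawvere and Menni has a negative answer, as Garner and Streicher expected.

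For combinatorial toposes the dividing line is elsewhere. If $\calC$ has finite hom-sets then $\Psh{\calC}$ is PILC if and only if no split monomorphism of $\calC$ is {\em persistent} (Theorem~\ref{ThmPresheaves}). The `if' part is the most delicate argument in the paper. Simplicial sets are not PILC, although each of their truncations is. Reflexive globular sets are PILC, although they are neither locally decidable nor of bounded dimension.

Some of the techniques have familiar sources. Local geometric morphisms are built from adjunctions between sites in \cite{Johnstone2011,GarnerStreicher2021,Menni2024}. Lemma~\ref{LemOmega} is in the spirit of the definable subobjects of \cite{BarrPare80}. The classes of maps in Section~\ref{SecSites} are modelled on the open maps of \cite{JoyalMoerdijk94}.

We use the theory of sites and geometric morphisms in \cite[C2, C3]{elephant} freely. The base $\calS$ is always a Grothendieck topos, but the domain of a pre-cohesive morphism may be any elementary topos. For a local and essential $p$ we identify $p_*p^*Z$ and $p_!p^*Z$ with $Z$. We write ${\theta_X:p_*X\to p_!X}$ for the result of applying $p_*$ to the unit ${X\to p^*p_!X}$, and ${\phi_Z:p^*Z\to p^!Z}$ for the transpose of the identity.

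\begin{lemma}[See \cite{Johnstone2011} and {\cite[Section~3]{LawvereMenni2015}}]\label{LemPoints}
A local and essential $p$ is hyperconnected if and only if $\theta$ is epic, if and only if $\phi$ is monic. In this case a map ${g:X\to p^*Z}$ is determined by ${p_*g:p_*X\to Z}$, and the following are equivalent for ${h:p_*X\to Z}$:
\begin{enumerate}
\item $h=p_*g$ for some ${g:X\to p^*Z}$;
\item $h$ factors through $\theta_X$;
\item the transpose ${X\to p^!Z}$ of $h$ factors through $\phi_Z$.
\end{enumerate}
\end{lemma}

\section{Cells and obstructions}\label{SecCells}

Let ${p:\calE\to\calS}$ be pre-cohesive. For $X$ in $\calE$ and a subobject ${A\subseteq p_!X}$, let $X|_A$ be the pullback of $p^*A$ along the unit ${X\to p^*p_!X}$. Then ${p_*(X|_A)=\theta_X^{-1}A}$. Let ${\kappa:p_!(X|_A)\to A}$ be the transpose of the projection ${X|_A\to p^*A}$.

\begin{lemma}\label{LemOmega}
The morphism $p$ is molecular if and only if, for all $X$ and ${A\subseteq p_!X}$, every map ${X|_A\to p^*\Omega}$ factors through ${X|_A\to p^*A}$.
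\end{lemma}
\begin{proof}
The condition says that every subobject of $p_!(X|_A)$ is an inverse image along $\kappa$. If $p$ is molecular then $\kappa$ is invertible, so the condition holds.

Assume now the condition. The map $\kappa$ is epic because ${\theta_X^{-1}A\to A}$ factors through it. Put ${C=p_!(X|_A)}$. As $p_!$ preserves finite products, the map $\kappa$ associated with ${X\times p^*C}$ and ${A\times C}$ is ${\kappa\times 1:C\times C\to A\times C}$. So the diagonal of $C$ is an inverse image along ${\kappa\times 1}$, which forces $\kappa$ to be monic. Hence $\kappa$ is always invertible. Finally, given ${X\to p^*B}$ and ${A\to B}$, the pullback ${X\times_{p^*B}p^*A}$ is ${(X\times p^*A)|_{A'}}$ for ${A'=p_!X\times_BA\subseteq p_!X\times A}$, and the comparison map in the definition of molecularity is the corresponding $\kappa$.
\end{proof}

The next definition records what can be seen, from $\calS$, of a map ${X|_A\to p^*\Omega}$.

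\begin{definition}
A {\em cell} $c$ in $\calS$ is an epimorphism ${q:W\to Y}$ together with subobjects ${A\subseteq Y}$ and ${U\subseteq q^{-1}A}$. We call $Y$ its {\em base}. The cell is {\em total} if ${A=Y}$, and it is {\em saturated} if $U$ is the inverse image of a subobject of $Y$. A {\em morphism} ${c'\to c}$ is a commutative square
\[\xymatrix{
W' \ar[d]_-{q'} \ar[r] & W \ar[d]^-q \\
Y' \ar[r] & Y
}\]
such that $A'$ and $U'$ are the inverse images of $A$ and $U$. For $C$ in $\calS$, the cell ${c\times C}$ is ${(q\times C,A\times C,U\times C)}$.
\end{definition}

Decorations on the name of a cell are inherited by its components, as in the square above. A morphism ${c'\to c\times C}$ is the same thing as a morphism ${c'\to c}$ together with a map ${Y'\to C}$.

A family of morphisms ${(c_i\to c)}$ is {\em connecting} if the kernel pair of $q$ is the least equivalence relation on $W$ containing the images of the kernel pairs of the $q_i$. Equivalently, a map ${h:W\to Z}$ factors through $q$ as soon as each composite ${W_i\to W\to Z}$ factors through $q_i$. Taking for $h$ the characteristic map of $U$ we obtain the following.

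\begin{lemma}\label{LemSaturated}
If ${(c_i\to c)}$ is connecting and each $c_i$ is saturated, then $c$ is saturated.
\end{lemma}

A morphism ${c'\to c}$ is {\em subordinate} to a family of maps with codomain $Y$ if ${Y'\to Y}$ factors through some member of the family.

\begin{definition}\label{DefObstruction}
A class $\calK$ of cells is {\em divisible} if, for every $c$ in $\calK$, every $C$ in $\calS$ and every epimorphic family with codomain ${Y\times C}$, the subordinate morphisms ${c'\to c\times C}$ with $c'$ in $\calK$ form a connecting family. An {\em obstruction} is a divisible class in which every total cell is saturated, but some cell is not saturated.
\end{definition}

Intuitively, the fibres of a cell in a divisible class are connected by chains of arbitrarily small cells of the class. In an obstruction some of these chains are forced to leave $A$, even though they join two points over the same element of $A$.

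\begin{theorem}\label{ThmMain}
For a Grothendieck topos $\calS$ the following are equivalent:
\begin{enumerate}
\item $\calS$ is PILC.
\item Every pre-cohesive ${\calE\to\calS}$ with $\calE$ a Grothendieck topos is molecular.
\item There is no obstruction in $\calS$.
\end{enumerate}
\end{theorem}

The first item trivially implies the second. The next result shows that the third implies the first, and the remaining implication is proved in Section~\ref{SecConstruction}.

For pre-cohesive $p$, each triple consisting of $X$, ${A\subseteq p_!X}$ and ${g:X|_A\to p^*\Omega}$ determines a cell ${c(X,A,g)=(\theta_X,A,U)}$, where ${U\subseteq\theta_X^{-1}A}$ is classified by $p_*g$. Let $\calK_p$ be the class of these cells.

\begin{proposition}\label{PropKp}
The class $\calK_p$ is divisible and its total cells are saturated. It is an obstruction if and only if $p$ is not molecular.
\end{proposition}
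\begin{proof}
By Lemma~\ref{LemPoints}, $c(X,A,g)$ is saturated if and only if $g$ factors through ${X|_A\to p^*A}$. This is the case if ${A=p_!X}$, by the universal property of the unit. In view of Lemma~\ref{LemOmega} it only remains to prove divisibility.

Since $p_!$ and $p_*$ preserve finite products, ${c(X,A,g)\times C}$ is a cell of $\calK_p$ determined by ${X\times p^*C}$. So we may assume that ${C=1}$. Let ${(Y_i\to p_!X)}$ be an epimorphic family and let ${X_i\to X}$ be the pullback of ${p^*Y_i\to p^*p_!X}$ along the unit. These maps form an epimorphic family in $\calE$. Restricting $A$ and $g$ we obtain morphisms
\[ c(X_i,A_i,g_i)\to c(X,A,g), \]
and they are subordinate because ${p_!X_i\to p_!X}$ factors through $Y_i$. Let ${h:p_*X\to Z}$ be such that each ${p_*X_i\to Z}$ factors through $\theta_{X_i}$. By Lemma~\ref{LemPoints}, the transpose ${X\to p^!Z}$ sends each $X_i$ into the subobject $p^*Z$. It therefore factors through $p^*Z$, so $h$ factors through $\theta_X$.
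\end{proof}

Recall that an object is {\em decidable} if its diagonal is complemented, and that $\calS$ is {\em locally decidable} if its decidable objects generate. The following is a small extension of Menni's result for Boolean bases, and rests on the same fact.

\begin{corollary}\label{CorQD}
Every locally decidable Grothendieck topos is PILC.
\end{corollary}
\begin{proof}
In the proof above, take the objects $Y_i$ to be decidable. Then $X_i|_{A_i}$ is a pullback over the decidable object $p^*Y_i$. By \cite[Proposition~2.1]{Menni2024}, a functor between extensive categories that preserves finite products and finite coproducts preserves pullbacks over decidable objects. So ${p_!(X_i|_{A_i})\to A_i}$ is invertible and $c(X_i,A_i,g_i)$ is saturated. By Lemma~\ref{LemSaturated}, every cell in $\calK_p$ is saturated.
\end{proof}

\section{The topos determined by an obstruction}\label{SecConstruction}

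Let $\calK$ be an obstruction in $\calS$ and let $c_*$ be a cell in $\calK$ that is not saturated. We construct a Grothendieck topos $\calE$ and a pre-cohesive ${p:\calE\to\calS}$ that is not molecular.

\begin{lemma}\label{LemSmall}
There are a small full generating subcategory ${\calD\subseteq\calS}$, closed under finite limits, and a set $\calK'$ of cells ${W\to Y}$ with $W$ and $Y$ in $\calD$, such that:
\begin{enumerate}
\item up to isomorphism, $\calK'$ contains $c_*$ and is closed under products with objects of $\calD$;
\item for $c$ in $\calK'$ and every epimorphic sieve $R$ on $Y$ in $\calD$, the morphisms ${c'\to c}$ with $c'$ in $\calK'$ and ${Y'\to Y}$ in $R$ form a connecting family;
\item every total cell in $\calK'$ is saturated.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a small full generating subcategory $\calD_0$. As $\calS$ is well-powered, every connecting family has a small connecting subfamily. Also, there is only a set of epimorphic families with a given codomain and domains in $\calD_0$. So, starting from $c_*$ and $\calD_0$ and closing off in $\omega$ steps, we find a set ${\calK_0\subseteq\calK}$ containing $c_*$ and a small full ${\calD\supseteq\calD_0}$ with the following properties. The category $\calD$ is closed under finite limits and contains the domains and bases of the cells in $\calK_0$. The condition in Definition~\ref{DefObstruction} holds for $\calK_0$ whenever $C$ is in $\calD$ and the family has domains in $\calD_0$.

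Let $\calK'$ consist of the cells ${c\times C}$ with $c$ in $\calK_0$ and $C$ in $\calD$. The first item is clear. The second holds because the members of $R$ with domain in $\calD_0$ form an epimorphic family. If ${c\times C}$ is total then so is every cell with a morphism to it, so the third item follows from divisibility and Lemma~\ref{LemSaturated}.
\end{proof}

We identify $\calS$ with the topos of sheaves on $\calD$ for the epimorphic sieves.

Let $\calA$ be the following category. Its objects are the cells in $\calK'$ and a symbol $\Delta D$ for each $D$ in $\calD$. Each object $a$ has an underlying epimorphism ${q_a:\Gamma a\to La}$, which for $\Delta D$ is the identity of $D$. A commutative square from $q_{a'}$ to $q_a$ is {\em constant} if it has a diagonal filler ${La'\to\Gamma a}$. The maps ${a'\to a}$ in $\calA$ are the constant squares and, when both $a'$ and $a$ are cells, the morphisms of cells. A composite in which one factor is constant is constant, so $\calA$ is indeed a category.

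Every square to or from an identity is constant. Hence ${\Delta:\calD\to\calA}$ is fully faithful and ${L\dashv\Delta\dashv\Gamma}$. Precomposition gives adjunctions ${L^*\dashv\Delta^*\dashv\Gamma^*}$ between $\Psh{\calD}$ and $\Psh{\calA}$, with $L^*$ and $\Gamma^*$ fully faithful. Moreover, $\calA$ has the products ${a\times\Delta D}$ and $L$ preserves them. For a cell $a$ the product is the cell ${a\times D}$, since a square into ${q_a\times D}$ is constant, or a morphism of cells, exactly when its composite with the projection to $q_a$ is.

For each epimorphic sieve $R$ on $La$, declare the sieve ${L^{-1}R=\{h\mid Lh\in R\}}$ to be a cover of $a$. These sieves are stable under pullback, so they form a coverage. Let $\calE$ be its topos of sheaves.

\begin{lemma}\label{LemSheaves}
The functors $L^*$, $\Delta^*$ and $\Gamma^*$ send sheaves to sheaves.
\end{lemma}
\begin{proof}
If ${a=\Delta D}$ then ${L^{-1}R=L^*R}$ as presheaves. So maps ${R\to\Delta^*X}$ correspond to maps ${L^{-1}R\to X}$, and $\Delta^*$ preserves sheaves. For arbitrary $a$, the presheaf ${\Delta^*(L^{-1}R)}$ is the pullback of $R$ along $q_a$, which is an epimorphic sieve on $\Gamma a$. By adjointness, $\Gamma^*$ preserves sheaves.

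Let $Z$ be in $\calS$. As the maps $q_a$ are epic, ${L^*Z=\calS(L-,Z)}$ is a subpresheaf of ${\Gamma^*Z=\calS(\Gamma-,Z)}$. Let ${(z_h:La'\to Z)}$ be a compatible family indexed by the maps ${h:a'\to a}$ in $L^{-1}R$. Since $\Gamma^*Z$ is a sheaf, there is a unique ${z:\Gamma a\to Z}$ with ${z\,(\Gamma h)=z_h\,q_{a'}}$ for all $h$. It suffices to show that $z$ factors through $q_a$. This is trivial if ${a=\Delta D}$. If $a$ is a cell, it follows from Lemma~\ref{LemSmall}(2).
\end{proof}

We write ${p^*\dashv p_*\dashv p^!}$ for the restrictions of ${L^*\dashv\Delta^*\dashv\Gamma^*}$ to sheaves.

\begin{proposition}\label{PropPrecohesive}
These functors determine a pre-cohesive ${p:\calE\to\calS}$.
\end{proposition}
\begin{proof}
The functor $p^*$ has a left adjoint $p_!$, given by left Kan extension along $L$ followed by sheafification. If $X_a$ is the sheaf associated with the representable presheaf on $a$, then ${p_!X_a=La}$. So $p$ is an essential and local geometric morphism. The map $\phi_Z$ is the inclusion ${L^*Z\to\Gamma^*Z}$, so $p$ is hyperconnected. Also, ${p_!1=1}$.

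For $D$ in $\calD$ we have ${X_a\times p^*D=X_{a\times\Delta D}}$. So the canonical ${p_!(X\times p^*Z)\to p_!X\times Z}$ is invertible for ${X=X_a}$ and ${Z=D}$. Both sides preserve colimits in each variable, so it is always invertible.

The passage to arbitrary products is as in \cite[Proposition~2.7]{Johnstone2011}. Comparing ${X\times X'}$ with ${X\times p^*p_*X'}$, which has the same points, we see that $\theta_{X\times X'}$ factors through ${\theta_X\times 1}$. By symmetry it factors through ${1\times\theta_{X'}}$. The kernel pairs of these two epimorphisms generate that of ${\theta_X\times\theta_{X'}}$, so $\theta_{X\times X'}$ factors through ${\theta_X\times\theta_{X'}}$. This provides an inverse to ${p_!(X\times X')\to p_!X\times p_!X'}$.
\end{proof}

\begin{proposition}\label{PropNotMolecular}
The morphism $p$ is not molecular.
\end{proposition}
\begin{proof}
Write ${c_*=(q:W\to Y,A,U)}$ and ${X=X_{c_*}}$, so that ${p_!X=Y}$. As sheafification is left exact, $X|_A$ is the sheaf associated with the sieve $M$ of those ${h:a\to c_*}$ such that $Lh$ factors through $A$.

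Let ${\chi:W\to\Omega}$ classify $U$. For $h$ in $M$, the map ${\chi\,(\Gamma h)}$ factors through $q_a$. This is evident if $h$ is constant. Otherwise $h$ is a morphism of cells, so $a$ is total and hence saturated by Lemma~\ref{LemSmall}(3). Let ${g(h):La\to\Omega}$ be the unique factorization. This defines a natural transformation ${M\to p^*\Omega}$, and so a map ${g:X|_A\to p^*\Omega}$.

If $p$ were molecular then, by Lemma~\ref{LemOmega}, there would be a map ${\psi:A\to\Omega}$ with ${g(h)=\psi\,(Lh)}$ for all $h$ in $M$. Taking ${a=\Delta D}$ we would get ${\chi x=\psi qx}$ for every ${x:D\to q^{-1}A}$ with $D$ in $\calD$. Since $\calD$ generates, $c_*$ would be saturated.
\end{proof}

This completes the proof of Theorem~\ref{ThmMain}.

\section{Edges}\label{SecEdges}

The simplest cells are obtained by adding some extra points to a section.

\begin{definition}
An {\em edge} is a map ${j:V\to Y}$ together with subobjects ${A\subseteq Y}$ and ${B\subseteq V}$ such that $j$ factors through $A$. A {\em morphism} of edges is a commutative square along which $A$ and $B$ pull back to $A'$ and $B'$. Products with objects of $\calS$, and subordinate morphisms, are defined as for cells.
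\end{definition}

\begin{lemma}\label{LemEdges}
Let $\calH$ be a class of edges such that:
\begin{enumerate}
\item if an edge in $\calH$ has ${A=Y}$, then it has ${B=V}$;
\item for every $\varepsilon$ in $\calH$, every $C$ in $\calS$ and every epimorphic family with codomain ${Y\times C}$, the object ${V\times C}$ is covered by the components ${V'\to V\times C}$ of the subordinate morphisms ${\varepsilon'\to\varepsilon\times C}$ with $\varepsilon'$ in $\calH$.
\end{enumerate}
If $\calS$ is PILC, then ${B=V}$ for every edge in $\calH$.
\end{lemma}
\begin{proof}
Assign to an edge the cell ${([1,j]:Y+V\to Y,\ A,\ A+B)}$. This is functorial and commutes with products by objects of $\calS$. The cell is saturated if and only if ${B=V}$. The kernel pair of $[1,j]$ is generated by the pairs $(v,jv)$, so a family of morphisms of edges that covers $V$ induces a connecting family of cells. Thus the cells of the edges in $\calH$ form a divisible class whose total members are saturated. By Theorem~\ref{ThmMain} all its members are saturated.
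\end{proof}

Recall that an object $I$ is {\em tiny} if $(-)^I$ has a right adjoint. It is shown in \cite[Proposition~7.2]{Menni2024} that pointed tiny objects are terminal if every essential morphism into $\calS$ is molecular. The pre-cohesive morphisms already suffice for this.

\begin{corollary}
In a PILC Grothendieck topos every tiny object is subterminal.
\end{corollary}
\begin{proof}
Let $I$ be tiny. Let ${I_0\subseteq I}$ be the union of the images of the maps ${v:V\to I}$ whose graph ${\langle 1,v\rangle:V\to V\times I}$ is invertible. To each ${v:V\to I}$ assign the edge $\langle 1,v\rangle$, with $A$ the graph itself and ${B=v^{-1}I_0}$. The first condition in Lemma~\ref{LemEdges} is clear. The functor $(-)^I$ preserves epimorphic families. So, given an epimorphic family with codomain ${V\times C\times I}$, we can cover ${V\times C}$ by maps ${V'\to V\times C}$ such that ${V'\times I\to V\times C\times I}$ factors through a member. This is the second condition. Taking ${v=1_I}$ we get ${I_0=I}$. So the diagonal of $I$ becomes invertible after pullback along an epimorphic family, and hence it is invertible.
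\end{proof}

\section{Gaeta toposes and toposes of schemes}\label{SecSites}

Let $(\calC,J)$ be a small subcanonical site with finite products. We identify the objects of $\calC$ with the sheaves they represent. Let $\calO$ be a class of maps in $\calC$ such that:
\begin{itemize}
\item $\calO$ contains the isomorphisms and is closed under composition;
\item pullbacks of maps in $\calO$ along arbitrary maps exist and are in $\calO$;
\item every covering sieve contains a covering family of maps in $\calO$.
\end{itemize}
Say that ${v:V\to I}$ in $\calC$ is {\em isolating} if its graph ${\langle 1,v\rangle:V\to V\times I}$ is a retract, in ${\calC/(V\times I)}$, of a map in $\calO$. The isolating maps with codomain $I$ form a sieve.

\begin{proposition}\label{PropIsolating}
If $\Shv(\calC,J)$ is PILC then, for every $I$ in $\calC$, the sieve of isolating maps covers $I$.
\end{proposition}
\begin{proof}
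Let ${I_0\subseteq I}$ be the union, in the topos, of the images of the isolating maps. Consider the triples $(v,m,j)$ with ${v:V\to I}$ in $\calC$, ${m:Y\to V\times I}$ in $\calO$, and ${j:V\to Y}$ such that ${mj=\langle 1,v\rangle}$. Regard such a triple as the edge $j$, with $A$ the inverse image of the graph of $v$ along $m$, and ${B=v^{-1}I_0}$. If ${A=Y}$ then $m$ factors through the graph, so $v$ is isolating and ${B=V}$.

We check the second condition in Lemma~\ref{LemEdges}. Covering $C$ by representables, we may assume that $C$ is in $\calC$. The given epimorphic family is then refined by a covering family of maps ${Y_k\to Y\times C}$ in $\calO$. Let ${a_k:V_k\to V\times C}$ be their pullbacks along ${j\times C}$. These cover ${V\times C}$. Let $v_k$ be the composite ${V_k\to V\to I}$ and form the pullback
\[\xymatrix{
Y_k' \ar[d]_-{m_k} \ar[r] & Y_k \ar[d] \\
V_k\times I \ar[r]_-{a_k\times I} & V\times C\times I
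}\]
whose right side is the composite of ${Y_k\to Y\times C}$ with the map induced by $m$. The right side is in $\calO$, so $m_k$ is in $\calO$. The projection ${V_k\to Y_k}$ and the graph of $v_k$ induce a map ${j_k:V_k\to Y_k'}$, and $(v_k,m_k,j_k)$ is one of our triples. The graph of $v_k$ is the inverse image of that of $v$. So $a_k$ and ${Y_k'\to Y_k\to Y\times C}$ form a subordinate morphism of edges, as needed.

Lemma~\ref{LemEdges}, applied to the triple formed by $1_I$, $1_{I\times I}$ and the diagonal, now gives ${I_0=I}$.
\end{proof}

The {\em Gaeta topos} $\frakG\calC$ of a small extensive category $\calC$ is the topos of sheaves for the coverage by finite coproduct decompositions. This coverage is subcanonical, and the embedding ${\calC\to\frakG\calC}$ preserves finite coproducts.

\begin{theorem}\label{ThmGaeta}
For a small extensive category $\calC$ with finite products, the following are equivalent:
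\begin{enumerate}
\item $\frakG\calC$ is PILC.
\item Every object of $\calC$ is decidable.
\item $\frakG\calC$ is locally decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume the first item and let $\calO$ be the class of summands. By Proposition~\ref{PropIsolating}, each $I$ is a finite coproduct ${\sum_iV_i}$ whose injections are isolating. A retract of a monomorphism, over the same codomain, is isomorphic to it. So each graph ${V_i\to V_i\times I}$ is a summand. The diagonal of $I$ is the coproduct of these graphs, so it is a summand too. The second item implies the third because ${\calC\to\frakG\calC}$ preserves finite products and finite coproducts. The third implies the first by Corollary~\ref{CorQD}.
\end{proof}

In particular, the toposes $\frakG(\Dec\,\calC)$ that serve as bases in \cite[Section~6]{Menni2024} are, among the Gaeta toposes of categories with finite products, the only PILC ones.

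Next let $T$ be a Noetherian scheme. Among the maps between schemes of finite type over $T$, choose one of the following classes: open immersions, \'etale maps, smooth maps, flat maps. Let $\calC$ be a full subcategory of these $T$-schemes that is closed under finite products and contains the domain of every chosen map whose codomain is in $\calC$. Let $\calO$ consist of the chosen maps in $\calC$, and let $J$ be generated by the jointly surjective families in $\calO$.

\begin{theorem}\label{ThmSchemes}
The following are equivalent:
\begin{enumerate}
\item $\Shv(\calC,J)$ is PILC.
\item Every scheme in $\calC$ is unramified over $T$.
\item $\Shv(\calC,J)$ is locally decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume the first item. By Proposition~\ref{PropIsolating}, each $I$ has a jointly surjective family of flat isolating maps ${v:V\to I}$. Their graphs are retracts of flat maps, so they are flat. These graphs are the pullbacks of the diagonal of $I$ along the jointly surjective flat maps ${v\times I}$, so the diagonal is flat. A flat monomorphism locally of finite presentation is an open immersion \cite[17.9.1]{EGAIV}, and $I$ is unramified exactly when its diagonal is an open immersion \cite[17.4.2]{EGAIV}.

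Assume the second item. An affine scheme in $\calC$ is separated over $T$, so its diagonal is open and closed, and it represents a decidable sheaf. Such objects generate the topos. The third item implies the first by Corollary~\ref{CorQD}.
\end{proof}

\begin{example}
The petit \'etale topos of a Noetherian scheme is PILC. The gros Zariski, \'etale and fppf toposes of a field are not.
\end{example}

\begin{example}
If $\calC$ is a small category with finite products, then $\Psh{\calC}$ is PILC if and only if $\calC$ is a preorder. Indeed, taking for $\calO$ the isomorphisms, Proposition~\ref{PropIsolating} says that every diagonal is invertible. The converse follows from Corollary~\ref{CorQD}. So the object classifier and the classifying toposes of groups and of rings are not PILC.
\end{example}

\section{Persistent split monomorphisms}\label{SecPersistent}

Let $\calC$ be any small category. We identify its objects with representable presheaves.

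\begin{definition}\label{DefPersistent}
A {\em collar} of a split monomorphism ${j_0:o\to d}$ is a commutative square
\[\xymatrix{
e \ar[d]_-g \ar[r]^-j & e' \ar[d]^-w \\
o \ar[r]_-{j_0} & d
}\]
in which $g$ is a split epimorphism, $j$ is a split monomorphism and $w$ does not factor through $j_0$. We call $j_0$ {\em persistent} if there is a non-empty set $\calJ$ of collars with the following property. For every $(g,j,w)$ in $\calJ$ and every ${k:f\to e}$ such that $gk$ is a split epimorphism, there are ${i:f\to f'}$ and ${h:f'\to e'}$ such that ${hi=jk}$ and $(gk,i,wh)$ is in $\calJ$.
\end{definition}

\begin{proposition}\label{PropPersistent}
If $\calC$ has a persistent split monomorphism then $\Psh{\calC}$ is not PILC.
\end{proposition}
\begin{proof}
Regard each $(g,j,w)$ in $\calJ$ as the edge $j$, where $A$ is the inverse image of the subobject $j_0$ along $w$, and $B$ is the sieve of those $k$ such that $gk$ is not a split epimorphism. For these edges ${A\neq Y}$ and ${B\neq V}$. Let $\calH$ consist of them and of the {\em trivial} edges $1_f$, with $f$ in $\calC$ and ${A=B=f}$. The first condition in Lemma~\ref{LemEdges} holds.

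Every member of $\calH$ has a representable codomain, so every morphism out of it is subordinate to every epimorphic family. It remains to show that, for $\varepsilon$ in $\calH$, each element ${(k,\gamma):f\to V\times C}$ is the component of a morphism ${\varepsilon'\to\varepsilon\times C}$ with $\varepsilon'$ in $\calH$. If $k$ is in $B$, let $\varepsilon'$ be the trivial edge on $f$. Otherwise $\varepsilon$ is a collar $(g,j,w)$ and $gk$ is a split epimorphism. Choose $i$ and $h$ as in Definition~\ref{DefPersistent}, and a retraction $r$ of $i$. Then $(k,\gamma)$ and ${(h,\gamma r):f'\to e'\times C}$ form a morphism from the edge $(gk,i,wh)$.

As $\calJ$ is non-empty, Lemma~\ref{LemEdges} shows that $\Psh{\calC}$ is not PILC.
\end{proof}

\begin{example}[Cones and cylinders]\label{ExCones}
Let ${K:\calC\to\calC}$ be a functor and let ${j:1\to K}$ be a natural transformation whose components are split monomorphisms. If $j_o$ is not invertible then it is persistent. To see this, let $\calJ$ consist of the naturality squares at the split epimorphisms ${g:e\to o}$. They are collars because $Kg$ is split epic and so cannot factor through $j_o$. This applies to the functor that adds a top element to a non-empty finite ordinal, and to the cylinder functor on any of the usual categories of cubes with degeneracies. Hence simplicial sets and cubical sets are not PILC.
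\end{example}

In the other direction we need to describe divisibility in $\Psh{\calC}$. Let $\calK$ be a divisible class, let $c$ be in $\calK$, and let ${y:e\to Y}$ with $e$ in $\calC$. A {\em refinement} of $(c,y)$ consists of:
\begin{itemize}
\item a morphism ${c'\to c}$ with $c'$ in $\calK$;
\item a factorization ${Y'\to d\to Y}$ of the map between the bases, with $d$ in $\calC$;
\item a lifting ${y':e\to Y'}$ of $y$ such that the composite ${e\to Y'\to d}$ is a split monomorphism.
\end{itemize}

\begin{lemma}\label{LemChains}
If ${x,x':e\to W}$ are liftings of $y$, then there are liftings ${x=x_0,x_1,\dots,x_n=x'}$ of $y$ such that each pair $(x_{i-1},x_i)$ is the image of a pair of liftings ${e\to W'}$ of $y'$, for some refinement of $(c,y)$.
\end{lemma}
\begin{proof}
Apply divisibility to ${C=e}$ and to the family of all maps ${d\to Y\times e}$ with $d$ in $\calC$. Images and generated equivalence relations are computed objectwise. So $(x,1_e)$ and $(x',1_e)$ are joined by a finite chain of elements over $(y,1_e)$, each step of which comes from two liftings of some ${y':e\to Y'}$ in a cell $c'$ subordinate to the family. The composite ${e\to Y'\to d\to Y\times e}$ is $(y,1_e)$, so ${e\to d}$ is a split monomorphism. Now compose with the projection ${c\times e\to c}$.
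\end{proof}

Call an object of $\calC$ {\em maximal} if every split monomorphism out of it is invertible.

\begin{proposition}\label{PropMaximal}
If every object of $\calC$ is a retract of a maximal one, then $\Psh{\calC}$ is PILC.
\end{proposition}
\begin{proof}
Let $\calK$ be a divisible class whose total cells are saturated, and let $c$ be in $\calK$. Let ${x,x':o\to W}$ be liftings of the same ${y:o\to Y}$, with $o$ in $\calC$ and $x$ in $U$. Then $y$ is in $A$. Choose a split epimorphism ${r:e\to o}$ with $e$ maximal. In any refinement of $(c,yr)$ the map ${e\to d}$ is invertible, so ${d\to Y}$ factors through $A$, and $c'$ is total and hence saturated. By Lemma~\ref{LemChains}, $x'r$ is in $U$, and so is $x'$. Thus $c$ is saturated, and Theorem~\ref{ThmMain} applies.
\end{proof}

\begin{example}
The proposition applies to every category without non-identity idempotents, and to every monoid in which ${ab=1}$ implies ${ba=1}$. It also applies to every finite category, because a non-invertible split monomorphism strictly increases the number of endomorphisms. So reflexive graphs are PILC, and so are $n$-truncated simplicial sets for every $n$.
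\end{example}

\section{Combinatorial toposes}\label{SecCombinatorial}

Under a finiteness hypothesis, which holds whenever the hom-sets of $\calC$ are finite, Proposition~\ref{PropPersistent} has a converse.

\begin{theorem}\label{ThmPresheaves}
Let $\calC$ be a small category in which every map has only finitely many sections. Then $\Psh{\calC}$ is PILC if and only if no split monomorphism in $\calC$ is persistent.
\end{theorem}

The difficulty is the following. A collar over ${g:e\to o}$ must be ready for every later choice of $k$, so it has to leave $j_0$ near all the sections of $g$ at once. An obstruction only supplies a chain of cells, and different cells of the chain may deal with different sections. We will treat the sections a few at a time, and use an infinite sequence of nested cells to keep the remaining ones available.

Fix an obstruction $\calK$ in $\Psh{\calC}$. It contains a cell $c_*$ that is not saturated. So there are an object $o$ of $\calC$ and two maps ${x,x':o\to W_*}$, over the same ${v:o\to Y_*}$, such that $x$ is in $U_*$ and $x'$ is not. Note that $v$ is in $A_*$.

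A {\em vertex} of an object $e$ of $\calC$ is a map ${o\to e}$. For a cell $c$ and a map ${z:e\to W}$, the {\em colour} of $z$ is the function on the vertices $t$ of $e$ that takes the value $1$ if $zt$ is in $U$, and $0$ otherwise. Morphisms of cells preserve colours.

A {\em mark} on a presheaf is a map to $\Omega$, and it is {\em true} if it factors through ${\top:1\to\Omega}$. The base of a cell is marked by the characteristic map of $A$, and morphisms of cells preserve these marks. An object of $\calC$ given with a map to a marked object is marked by composition.

\begin{definition}
Let $T$ be a set of vertices of $e$. A {\em $T$-thread} consists of a sequence ${c_0\leftarrow c_1\leftarrow\cdots}$ of morphisms between cells in $\calK$, factorizations ${Y_{m+1}\to d_m\to Y_m}$ of the maps between their bases with $d_m$ in $\calC$, and compatible maps ${y_m:e\to Y_m}$. We require that, for some ${\pi:T\to\{0,1\}}$ and every $m$:
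\begin{enumerate}
\item ${d_m\to Y_m}$ has a lifting ${h_m:d_m\to W_m}$ whose restriction along ${e\to Y_{m+1}\to d_m}$ has colour $\pi$ on $T$;
\item $y_m$ has a lifting ${z_m:e\to W_m}$ with colour ${1-\pi}$ on $T$.
\end{enumerate}
\end{definition}

If ${k:f\to e}$ is any map and $T'$ is a set of vertices of $f$ with ${kT'\subseteq T}$, then precomposition with $k$ turns a $T$-thread into a $T'$-thread.

\begin{definition}
Let ${j:e\to e'}$ be a split monomorphism with $e'$ marked, and let $T$ be a set of vertices of $e$. We say that $j$ {\em separates $T$ in one step} if there are a $T$-thread and a mark-preserving map ${b:Y_0\to e'}$ with ${by_0=j}$. We say that $j$ {\em separates} $T$ if, for some ${n\geq0}$, we can write ${j=j_n\cdots j_1}$ and ${T=T_1\cup\dots\cup T_n}$ in such a way that each $j_l$ separates ${j_{l-1}\cdots j_1T_l}$ in one step.
\end{definition}

Clearly, if $j$ separates $T$ and $j'$ separates $jT'$, then $j'j$ separates ${T\cup T'}$.

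\begin{lemma}\label{LemExit}
If ${j:e\to e'}$ separates a non-empty set, then the mark of $e'$ is not true.
\end{lemma}
\begin{proof}
One of the steps uses a thread for a non-empty set of vertices. The liftings $h_0$ and $z_0$ then give two elements of $W_0$ over the same element of $Y_0$, exactly one of which is in $U_0$. So $c_0$ is not saturated, and hence it is not total. Thus the mark of $Y_0$ is not true, and it factors through that of $e'$.
\end{proof}

The next lemma separates some vertices without changing the colour of the others.

\begin{lemma}\label{LemSome}
Let $c$ be in $\calK$ and let ${u,z:e\to W}$ be liftings of ${y:e\to Y}$. Let $\Sigma$ be a finite set of vertices of $e$ such that the colours of $u$ and $z$ differ somewhere on $\Sigma$. Then there are a split monomorphism ${j:e\to d}$, a map ${y':d\to Y}$ with ${y'j=y}$, a lifting ${z':d\to W}$ of $y'$ and a non-empty ${T\subseteq\Sigma}$, such that $j$ separates $T$ and $z'j$ has the same colour as $z$ on ${\Sigma\setminus T}$.
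\end{lemma}
\begin{proof}
In this proof all colours are restricted to $\Sigma$. Let $\zeta$ be the colour of $z$. We construct cells $c_m$ in $\calK$, maps ${y_m:e\to Y_m}$ and liftings $u_m$, $z_m$ of $y_m$, such that $z_m$ has colour $\zeta$ and $u_m$ does not. Start with $c$, $y$, $u$, $z$. At stage $m$, join $u_m$ to $z_m$ by a chain as in Lemma~\ref{LemChains}. Some step of the chain goes from an element whose colour is not $\zeta$ to one whose colour is $\zeta$. The corresponding refinement provides $c_{m+1}$, $y_{m+1}$, $u_{m+1}$, $z_{m+1}$ and a factorization ${Y_{m+1}\to d_m\to Y_m}$ such that the induced ${j_m:e\to d_m}$ is a split monomorphism. Since $d_m$ is projective, we may choose a lifting ${h_m:d_m\to W_m}$ of ${d_m\to Y_m}$.

As $\Sigma$ is finite, there are indices ${m_0<m_1<\cdots}$ along which the colour of $h_mj_m$ has a constant value $\rho$ and the colour of $u_m$ has a constant value ${\upsilon\neq\zeta}$. Define $T$ as follows.
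\begin{itemize}
\item If ${\rho\neq\zeta}$, let $T$ be the set where $\rho$ and $\zeta$ differ. Then each $z_{m_i}$ has colour ${1-\rho}$ on $T$.
\item If ${\rho=\zeta}$, let $T$ be the set where $\upsilon$ and $\zeta$ differ. Then each $u_{m_i}$ has colour ${1-\rho}$ on $T$.
\end{itemize}
In both cases $T$ is non-empty and ${\rho=\zeta}$ outside $T$. Also, the cells ${c_{m_1}\leftarrow c_{m_2}\leftarrow\cdots}$, with the factorizations ${Y_{m_{i+1}}\to d_{m_i}\to Y_{m_i}}$, form a $T$-thread. The map ${Y_{m_1}\to d_{m_0}}$ shows that ${j=j_{m_0}}$ separates $T$ in one step. Let $y'$ be the composite ${d_{m_0}\to Y_{m_0}\to Y}$ and let $z'$ be the image of $h_{m_0}$ in $W$. Then $z'j$ has colour $\rho$.
\end{proof}

\begin{lemma}\label{LemAll}
Given a $T$-thread at $e$ with $T$ finite, there are a split monomorphism ${j:e\to e'}$ and a map ${y':e'\to Y_0}$ such that ${y'j=y_0}$ and $j$ separates $T$.
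\end{lemma}
\begin{proof}
We prove the following by descending induction on ${m=|T|,\dots,0}$. There are a split monomorphism ${j:e\to e'}$, a map ${y':e'\to Y_m}$ with ${y'j=y_m}$, a lifting ${z:e'\to W_m}$ of $y'$ and a subset ${\Sigma\subseteq T}$ with ${|\Sigma|\leq m}$, such that $j$ separates ${T\setminus\Sigma}$ and $zj$ has colour ${1-\pi}$ on $\Sigma$. The case ${m=0}$ is the lemma.

For ${m=|T|}$ take ${j=1_e}$, ${y'=y_m}$, ${z=z_m}$ and ${\Sigma=T}$. Assume the claim for some ${m>0}$, and compose $y'$ and $z$ with ${c_m\to c_{m-1}}$. If $\Sigma$ is empty there is nothing more to do. Otherwise, the composite ${e'\to Y_m\to d_{m-1}\to Y_{m-1}}$ has a second lifting $u$, obtained from $h_{m-1}$, and $uj$ has colour $\pi$ on $\Sigma$. Apply Lemma~\ref{LemSome} in $c_{m-1}$ to $u$, $z$ and $j\Sigma$. We obtain a split monomorphism $j'$ separating $j\Sigma'$ for some non-empty ${\Sigma'\subseteq\Sigma}$, an extension of ${e'\to Y_{m-1}}$ along $j'$, and a lifting $z'$ of that extension such that $z'j'j$ has colour ${1-\pi}$ on ${\Sigma\setminus\Sigma'}$. So the claim holds for ${m-1}$, with $j'j$ and ${\Sigma\setminus\Sigma'}$.
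\end{proof}

\begin{lemma}\label{LemLift}
Let ${j:e\to e'}$ separate $T$. Let ${k:f\to e}$ and let $T'$ be a finite set of vertices of $f$ with ${kT'\subseteq T}$. Then there are a split monomorphism ${i:f\to f'}$ and a map ${h:f'\to e'}$ such that ${hi=jk}$ and $i$ separates $T'$.
\end{lemma}
\begin{proof}
Assume first that $j$ separates $T$ in one step, by means of a $T$-thread and ${b:Y_0\to e'}$. Precomposition with $k$ gives a $T'$-thread. Lemma~\ref{LemAll} provides ${i:f\to f'}$ separating $T'$ and ${y':f'\to Y_0}$ with ${y'i=y_0k}$. Put ${h=by'}$. As $b$ preserves marks, $h$ and $y'$ induce the same mark on $f'$.

In general, write ${j=j_n\cdots j_1}$ and ${T=T_1\cup\dots\cup T_n}$ as in the definition, and put ${T_l'=\{t\in T'\mid kt\in T_l\}}$. Starting from ${k_0=k}$, the first case yields, successively, maps $i_l$ and $k_l$ such that ${k_li_l=j_lk_{l-1}}$ and $i_l$ separates ${i_{l-1}\cdots i_1T_l'}$. Take ${i=i_n\cdots i_1}$ and ${h=k_n}$.
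\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPresheaves}]
One implication is Proposition~\ref{PropPersistent}. For the other, assume that $\Psh{\calC}$ is not PILC. By Theorem~\ref{ThmMain} there is an obstruction, and we use the notation above. Lemma~\ref{LemSome}, applied to $x$, $x'$ and ${\Sigma=\{1_o\}}$, gives a split monomorphism ${j_0:o\to d}$ that separates $\{1_o\}$, where $d$ is marked by means of an extension of $v$. The mark of $o$ is true because $v$ is in $A_*$.

Let $\calJ$ be the set of commutative squares $(g,j,w)$ over $j_0$ such that $g$ is a split epimorphism and $j$ separates the set of sections of $g$, the codomain of $j$ being marked through $w$. It contains $(1_o,j_0,1_d)$. If $w$ factored through $j_0$ then the mark of its domain would be true, contradicting Lemma~\ref{LemExit}. So the members of $\calJ$ are collars. Finally, let $(g,j,w)$ be in $\calJ$ and let $gk$ be a split epimorphism. The sections of $gk$ form a finite set, which $k$ maps into the set of sections of $g$. So Lemma~\ref{LemLift} provides $i$ and $h$ with ${hi=jk}$ and $(gk,i,wh)$ in $\calJ$. Hence $j_0$ is persistent.
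\end{proof}

\begin{example}[Reflexive globular sets]
Let $\calC$ be the category of reflexive globes ${D_0,D_1,\dots}$. It has finite hom-sets and no maximal objects. Suppose that ${j_0:D_n\to D_m}$ is persistent, so that ${n\leq m}$, and let ${r:D_m\to D_n}$ be the degeneracy. Given a collar $(g,j,w)$ in $\calJ$ and a section $s$ of $g$, the choice ${k=sr}$ produces a collar of the form
\[ (r,\quad i:D_m\to D_l,\quad w':D_l\to D_m) \]
with ${l\geq m}$. Every $l$-cell of $D_m$ is an iterated identity on an $m$-cell, so ${w'=ur'}$, where ${r':D_l\to D_m}$ is the degeneracy and $u$ is an endomorphism of $D_m$. The monomorphism $i$ is an iterated source or target map, or the identity, so ${r'i=1}$. Then ${u=w'i=j_0r}$, and $w'$ factors through $j_0$. This is absurd. So the topos of reflexive globular sets is PILC, in contrast with Example~\ref{ExCones}.
\end{example}

\section{CILC toposes}

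Hemelaer calls a topos {\em CILC} if every geometric morphism into it with cartesian closed inverse image is molecular \cite{Hemelaer2022}. The inverse image of a pre-cohesive morphism is cartesian closed, so CILC toposes are PILC. Our negative results therefore apply to that class too: simplicial sets, cubical sets and the gros toposes of Section~\ref{SecSites} are not CILC. We do not know whether the two classes coincide. The proof of Proposition~\ref{PropKp} uses the fact that pieces have points, and this is not available for general morphisms.

Two other questions remain. Theorem~\ref{ThmMain} is restricted to Grothendieck bases, and the construction in Section~\ref{SecConstruction} has no evident analogue over an arbitrary elementary topos. Also, the proof of Theorem~\ref{ThmPresheaves} uses the finiteness hypothesis in Lemmas~\ref{LemSome} and~\ref{LemAll}. Is there a presheaf topos that is not PILC and whose site has no persistent split monomorphism?

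\end{document}
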